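\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\alg}{\textsc{Iterative-Reweighting}}
\newcommand{\INPUT}{\item[{\bf Input:}]}
\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\OPT}{\texttt{OPT}}

\title{A Short Proof of the Exponential Parallel Speedup\\ for Submodular Maximization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This paper revisits the adaptivity of maximizing a monotone submodular function under a cardinality constraint $k$. Balkanski, Rubinstein, and Singer~\cite{BRS19a} proved that $\mathcal{O}(\log n)$ rounds of parallel queries suffice for an approximation arbitrarily close to $1-1/e$. Their proof, like the simpler ones that followed, builds a solution in stages while discarding the elements that fall below a threshold.

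We give a simpler proof. The algorithm is a single loop that samples $k$ elements in proportion to their weights, and then increases every weight according to the element's marginal contribution to a random prefix of the sample. \emph{It uses no thresholds, filtering, phases, or stopping rule, and the analysis needs no concentration bounds.} The proof consists of three lemmas of a few lines each. It gives a $1-1/e-\epsilon$ approximation with probability $1-\delta$ in $\mathcal{O}(\epsilon^{-2}\log n)$ rounds, as in~\cite{BRS19a}, with fewer queries.
\end{abstract}

\section{Introduction}

This paper revisits the number of rounds of parallel queries, or \emph{adaptivity}, needed to maximize a monotone submodular function over sets of at most $k$ out of $n$ elements. The greedy algorithm takes $k$ rounds and returns a $1-1/e$ approximation~\cite{NWF78}, and polynomially many queries cannot guarantee a better constant~\cite{NW78}.

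Balkanski and Singer~\cite{BS18} obtained a ratio close to $1/3$ in $\mathcal{O}(\log n)$ rounds, and proved that every constant ratio requires $\Omega(\log n/\log\log n)$ rounds. Balkanski, Rubinstein, and Singer~\cite{BRS19a}, and independently Ene and Nguyen~\cite{EN19}, raised the ratio to $1-1/e-\epsilon$. Several other proofs have since appeared~\cite{CQ19,FMZ19,BRS19b,BBS20,CDK21}, and they all follow one plan. An inner loop alternates between adding elements to the solution and discarding candidates whose marginal contribution is below a threshold. An outer loop lowers the threshold and restores the candidates. The analysis must show that enough is discarded to bound the number of rounds, and that what is added is nearly as good as a greedy choice. This suggests a question:

\begin{itemize}
\item \emph{Is there a direct argument for the optimal approximation in $\mathcal{O}(\log n)$ rounds, one that does not have to balance adding elements against discarding them?}
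\end{itemize}

We give such an argument for the main theorem of~\cite{BRS19a}.

\begin{theorem*}
Fix $\epsilon>0$. There is an $\mathcal{O}(\log n)$-adaptive algorithm that, given a monotone submodular function $f:2^{[n]}\to\mathbb{R}_{\ge 0}$ and $k\in[n]$, returns a set of at most $k$ elements whose value is at least $(1-1/e-\epsilon)\max_{|S|\le k}f(S)$ with probability $1-o(1)$.
\end{theorem*}

The quantitative version, Theorem~\ref{thm:full}, matches the dependence on $\epsilon$ in the adaptivity of~\cite{BRS19a}. For constant $\epsilon$ it makes $\tilde{\mathcal{O}}(n)$ queries in place of $\tilde{\mathcal{O}}(nk^2)$. The only outside facts in the proof are Markov's inequality and
\begin{equation}
\label{eq:log}
\frac{x}{1+x}\le \ln(1+x)\le x \qquad \text{for } x>-1.
\end{equation}

\subsection{Technical overview}

The algorithm keeps no partial solution, only a weight for each element. In each round it samples a new sequence of $k$ elements, picks a random prefix $R$, and multiplies the weight of every element $a$ by $1+\eta f_R(a)$. As usual with multiplicative weights, we bound the total weight in two ways. It grows quickly when $f(R)$ is far from $\OPT$, because then the optimal elements gain weight. On the other hand, its rate of growth is $\eta$ times the expected marginal contribution of the next element in the sequence. Hence, on average over the rounds, the next element contributes about $(\OPT-f(R))/k$, which is what the analysis of greedy requires.

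The obstacle is the size of $\eta$. Useful marginal contributions can be as small as about $\OPT/k$, so to finish in $\mathcal{O}(\log n)$ rounds we take $\eta\approx\epsilon k/\OPT$. They can also be as large as $\OPT$, and then the customary estimate $\ln(1+x)\approx x$ fails badly. The key observation is that it cannot fail badly for many optimal elements. Let $c_j$ be the contribution of the $j$th optimal element to the preceding ones. For this element the estimate costs a factor of at most $1+\eta c_j$, in every round. These $k$ factors sum to at most $k+\eta\OPT\approx(1+\epsilon)k$. In effect we compete with an optimal solution of size $(1+\epsilon)k$, which costs only $\mathcal{O}(\epsilon)$ in the approximation.

\subsection{Paper organization}

The rest of this section covers related work and notation. Section~\ref{sec:alg} presents \alg\ and bounds its expected value, given $\OPT$ up to a factor of two. Section~\ref{sec:full} runs copies of it in parallel to obtain the theorem. Appendix~\ref{sec:comparison} compares the proof with earlier ones.

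\subsection{Related work}

\paragraph{Adaptivity.} The simplest earlier proofs that we know are the parallel continuous greedy of Chekuri and Quanrud~\cite{CQ19} and adaptive sequencing~\cite{BRS19b,BBS20}. Algorithms with a linear number of queries are given in~\cite{FMZ19,CDK21}, and we do not match their query bounds. Multiplicative updates are used in~\cite{CQ19,ENV19} to handle packing constraints, while a fractional solution is grown against a threshold. Guessing $\OPT$ and repeating in parallel, as in Section~\ref{sec:full}, are standard in this literature.

\paragraph{Online submodular maximization.} The shape of our algorithm comes from online learning. Streeter and Golovin~\cite{SG08} run one no-regret learner for each step of greedy. Closest to us, Ross, Zhou, Yue, Dey, and Bagnell~\cite{RZY13} draw the whole sequence from a single learner and reward each element with a geometrically weighted sum of its marginal contributions to the prefixes. Our sampling scheme and the telescoping sum in Lemma~\ref{lem:prefix} are essentially theirs. Similar weightings underlie non-oblivious search~\cite{FW14,ZDC22}, and Nikolaou and Terzi~\cite{NT26} reduce the bandit problem to exponential weights over the elements. For functions with values in $[0,1]$, the regret bounds after $r$ rounds are $\mathcal{O}(\sqrt{kr\log n})$ in~\cite{SG08} and $\mathcal{O}(\sqrt{kr\log(n/k)})$ in~\cite{HLS20}. Applied to a fixed function, such bounds need $\Omega(k)$ rounds, as greedy does. Our contribution is Lemma~\ref{lem:lower}, which exploits the fact that the function is fixed to remove the factor $k$.

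\paragraph{Multiplicative weights.} The update rule and the computation in Lemma~\ref{lem:upper} are standard~\cite{CMS07,AHK12}. Regret bounds that scale with the rewards of the expert being compared against, rather than with the largest reward, appear in~\cite{CMS07,BDHN17}. Lemma~\ref{lem:lower} is in that spirit, with submodularity bounding the sum of the scales.

\subsection{Basic definitions and notation}

\paragraph{Submodularity.} Let $N$ be a ground set of $n\ge2$ elements and let $f:2^N\to\mathbb{R}_{\ge0}$.\footnote{Non-negativity is implicit in~\cite{BRS19a}, where $f$ is taken to be subadditive. We do not require $f(\emptyset)=0$.} We write $f_S(a)=f(S\cup\{a\})-f(S)$ for the \emph{marginal contribution} of $a$ to $S$. The function is \emph{monotone submodular} if
\[
f_S(a)\ge f_T(a)\ge0 \qquad\text{for all } S\subseteq T\subseteq N \text{ and } a\in N.
\]
Let $\OPT=\max_{|S|\le k}f(S)$. By monotonicity it is attained by a set $O=\{o_1,\dots,o_k\}$ of size exactly $k$. We write $O_j=\{o_1,\dots,o_j\}$.

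\paragraph{Adaptivity.} An algorithm accesses $f$ by querying its values. It is \emph{$r$-adaptive} if the queries come in $r$ rounds of polynomial size, each chosen using only the answers from earlier rounds.

\section{\alg: An $\mathcal{O}(\log n)$-adaptive Algorithm}
\label{sec:alg}

In this section we are given $\epsilon\in(0,1/2)$ and a guess $v>0$ with $\OPT\le v\le 2\,\OPT$. We set
\[
\eta=\frac{\epsilon k}{v},\qquad K=(1+\epsilon)k,\qquad q=1-\frac1K,\qquad r=\left\lceil \frac{24\ln n}{\epsilon^2}\right\rceil .
\]

\subsection{Description of the algorithm}

\begin{algorithm}[H]
\caption{\alg}
\begin{algorithmic}
\INPUT constraint $k$, precision $\epsilon$, guess $v$
\STATE $w(a)\leftarrow1$ for all $a\in N$
\FOR{$t=1,\dots,r$}
\STATE draw $a_1,\dots,a_k\in N$ independently, each with probabilities proportional to $w$
\STATE draw $i\in[k]$ independently, with probability proportional to $q^{k-i}$
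\STATE $S_t\leftarrow\{a_1,\dots,a_k\}$, \ $R_t\leftarrow\{a_1,\dots,a_{i-1}\}$
\STATE $w(a)\leftarrow w(a)\cdot\left(1+\eta f_{R_t}(a)\right)$ for all $a\in N$
\ENDFOR
\RETURN the set $S$ of largest value among $S_1,\dots,S_r$
\end{algorithmic}
\end{algorithm}

Elements may repeat in a sample, and $|S_t|\le k$ always holds. Iteration $t$ is a single round of at most $n+2$ queries, namely $S_t$, $R_t$, and $R_t\cup\{a\}$ for $a\in N$. The algorithm is therefore $r$-adaptive, and it remains to bound its value.

\subsection{Analysis}

Let $w_t$ denote the weights after $t$ iterations and let $W_t=\sum_{a\in N}w_t(a)$, so that $W_t\ge W_0=n$. Let $b_t$ denote the element $a_i$ of iteration $t$, that is, the element that follows the prefix $R_t$.

\subsubsection{Bounding the total weight}

We first show that prefixes of low value force the total weight to be large. This is the only lemma that uses submodularity.

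\begin{lemma}
\label{lem:lower}
In every execution, $\displaystyle \eta\sum_{t=1}^r\left(\OPT-f(R_t)\right)\le K\ln W_r$.
\end{lemma}

\begin{proof}
Let $c_j=f_{O_{j-1}}(o_j)$. Since $\sum_j c_j\le\OPT\le v$, we have $\sum_j(1+\eta c_j)\le K$.

Fix $t$ and let $d_j=f_{R_t\cup O_{j-1}}(o_j)$. Then $\sum_j d_j=f(R_t\cup O)-f(R_t)\ge\OPT-f(R_t)$. By submodularity, $d_j\le c_j$ and $d_j\le f_{R_t}(o_j)$. Hence, by~\eqref{eq:log},
\[
\eta d_j\le(1+\eta d_j)\ln(1+\eta d_j)\le(1+\eta c_j)\ln\left(1+\eta f_{R_t}(o_j)\right).
\]
Sum over $j$ and $t$. The numbers $c_j$ do not depend on $t$, and $\prod_t(1+\eta f_{R_t}(o_j))=w_r(o_j)\le W_r$, so
\[
\eta\sum_{t=1}^r\left(\OPT-f(R_t)\right)\le\sum_{j=1}^k(1+\eta c_j)\ln w_r(o_j)\le K\ln W_r. \qedhere
\]
\end{proof}

Next, the total weight can be large only if the sampled elements have large marginal contributions.

\begin{lemma}
\label{lem:upper}
$\displaystyle \E[\ln W_r]\le\ln n+\eta\sum_{t=1}^r\E\left[f_{R_t}(b_t)\right]$.
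\end{lemma}

\begin{proof}
Let $\mu_t=\sum_{a}f_{R_t}(a)\,w_{t-1}(a)/W_{t-1}$. The update gives $W_t=W_{t-1}(1+\eta\mu_t)$, so $\ln W_r\le\ln n+\eta\sum_t\mu_t$ by~\eqref{eq:log}. Conditioned on the earlier iterations, on $i$, and on $a_1,\dots,a_{i-1}$, the element $b_t=a_i$ equals $a$ with probability $w_{t-1}(a)/W_{t-1}$. Thus $\E[\mu_t]=\E[f_{R_t}(b_t)]$.
\end{proof}

\subsubsection{Bounding the value of a sample}

The distribution of $i$ is chosen so that the following sum telescopes.

\begin{lemma}
\label{lem:prefix}
For every $t$, $\displaystyle \E\left[f(R_t)+Kf_{R_t}(b_t)\right]\le\frac{\E[f(S_t)]}{1-q^k}$.
\end{lemma}

\begin{proof}
Condition on the sample $a_1,\dots,a_k$ of iteration $t$, and let $A_i=\{a_1,\dots,a_i\}$. Index $i$ is drawn with probability $q^{k-i}/(K(1-q^k))$, and then $f(R_t)+Kf_{R_t}(b_t)=K\left(f(A_i)-qf(A_{i-1})\right)$. The conditional expectation is therefore
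\[
\frac{1}{1-q^k}\sum_{i=1}^k q^{k-i}\left(f(A_i)-qf(A_{i-1})\right)=\frac{f(A_k)-q^kf(\emptyset)}{1-q^k}\le\frac{f(S_t)}{1-q^k}. \qedhere
\]
\end{proof}

\paragraph{Main result for \alg.} The guarantee follows by chaining the three lemmas.

\begin{theorem}
\label{thm:expectation}
Let $\epsilon\in(0,1/2)$ and $0<\OPT\le v\le2\,\OPT$. In $\lceil24\epsilon^{-2}\ln n\rceil$ rounds of at most $n+2$ queries, \alg\ finds a set $S$ with $|S|\le k$ and $\E[f(S)]\ge(1-1/e-\epsilon/2)\,\OPT$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:lower} and~\ref{lem:upper}, and then by Lemma~\ref{lem:prefix} and $f(S_t)\le f(S)$,
\[
\OPT-\frac{K\ln n}{\eta r}\le\frac1r\sum_{t=1}^r\E\left[f(R_t)+Kf_{R_t}(b_t)\right]\le\frac{\E[f(S)]}{1-q^k}.
\]
By the choice of parameters and~\eqref{eq:log},
\[
\frac{K\ln n}{\eta r}=\frac{(1+\epsilon)v\ln n}{\epsilon r}\le\frac{\epsilon}{8}\,\OPT
\qquad\text{and}\qquad
q^k\le e^{-k/K}=\frac{e^{\epsilon/(1+\epsilon)}}{e}\le\frac{1+\epsilon}{e}.
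\]
Thus $\E[f(S)]\ge(1-1/e-\epsilon/e-\epsilon/8)\,\OPT$, and $1/e+1/8<1/2$.
\end{proof}

\section{The Full Algorithm}
\label{sec:full}

\subsection{Description of the full algorithm}

In the first round, query all singletons and let $M=\max_{a\in N}f(\{a\})$. By submodularity and non-negativity, $M\le\OPT\le kM$. If $M=0$, return $\emptyset$. Otherwise, for each guess $v=2^jM$ with $j=0,1,\dots,\lceil\log_2k\rceil$, run $m=\lceil2\epsilon^{-1}\ln(1/\delta)\rceil$ independent copies of \alg. All the copies run in parallel, and the best of their outputs is returned.

\subsection{Main result}

\begin{theorem}
\label{thm:full}
For all $\epsilon\in(0,1/2)$ and $\delta\in(0,1)$, the full algorithm returns a set of at most $k$ elements whose value is at least $(1-1/e-\epsilon)\,\OPT$ with probability at least $1-\delta$. It uses at most $1+\lceil24\epsilon^{-2}\ln n\rceil$ rounds, each with $\mathcal{O}\left(\epsilon^{-1}n\log(2k)\log(2/\delta)\right)$ queries.
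\end{theorem}

\begin{proof}
Whatever its guess, each of the $m(1+\lceil\log_2k\rceil)$ copies makes $r$ rounds of at most $n+2$ queries and outputs at most $k$ elements. This gives feasibility and the bounds on rounds and queries.

If $M=0$ then $\OPT=0$ and we are done. Otherwise some guess satisfies $\OPT\le v\le2\,\OPT$. For a copy with this guess, $\OPT-f(S)$ is non-negative and has mean at most $(1/e+\epsilon/2)\,\OPT$ by Theorem~\ref{thm:expectation}. By Markov's inequality,
\[
\Pr\left[f(S)<(1-1/e-\epsilon)\,\OPT\right]\le\frac{1/e+\epsilon/2}{1/e+\epsilon}\le1-\frac{\epsilon}{2}.
\]
All $m$ copies with this guess fail with probability at most $(1-\epsilon/2)^m\le\delta$.
\end{proof}

Taking $\delta=1/n$ gives the theorem stated in the introduction.

\appendix

\section{Additional Discussion of Related Work}
\label{sec:comparison}

We list the steps that the original proof and its two simplest successors require.

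\paragraph{Amortized filtering~\cite{BRS19a}.} The algorithm has three nested loops, over epochs, blocks, and filtering steps. The analysis shows that each filtering step removes a constant fraction of the candidates, that a valuable part of $O$ survives an epoch, and hence that epochs are short. It then treats the two ways in which the algorithm can stop. Since the algorithm compares expectations with thresholds, each step is redone with sampled estimates and concentration bounds.

\paragraph{Parallel continuous greedy~\cite{CQ19}.} The algorithm has two nested loops and a search for the step size, and it works with the multilinear extension. The analysis relates the threshold to the remaining optimal value, shows that each step shrinks the set of good coordinates, and runs the continuous greedy argument. To obtain the theorem for set functions, one must also estimate the extension and its gradient by sampling, and then round or discretize.

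\paragraph{Adaptive sequencing~\cite{BRS19b,BBS20}.} The basic version needs no estimates, and like our algorithm it draws one random sequence per round. It has two nested loops, and it searches the sequence for the first position at which an $\epsilon$ fraction of the candidates has fallen below the threshold. The analysis bounds the length of the inner loop and shows that the elements before this data-dependent position are good in expectation. It also shows that running out of candidates implies progress towards $\OPT$. It then treats separately the runs that exhaust the budget and those that exhaust the outer loop.

\paragraph{This paper.} There is one loop of fixed length, so the adaptivity needs no argument. No step of the loop branches on a function value, so there are no invariants, stopping times, or cases. The guess of $\OPT$ only sets a learning rate, which is why a factor of two is accurate enough. Lemma~\ref{lem:upper} is the textbook potential computation, Lemma~\ref{lem:prefix} replaces the greedy recurrence that the proofs above also need, and Lemma~\ref{lem:lower} is the one remaining step.

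\end{document}
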